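\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[left=1.5in, right=1.5in]{geometry}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Top}{Top}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[One-skeleton lattices]{One-skeleton lattices and the conjectures of Hersh and Fraser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hersh's conjecture that, when the oriented 1-skeleton of a simple polytope is the Hasse diagram of a lattice, no directed path leaves a face and later returns to it. The proof covers all directionally simple polytopes, answering a question of Gaetz. For general polytopes the statement is false, but we show that the Hirsch bound survives. We also prove Fraser's conjecture that the bridge order on periodic bounded affine permutations is a meet-semilattice, and we characterize the generalized permutohedra that induce semilattice quotients of weak order.
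\end{abstract}
\maketitle

\section{Introduction}

\subsection{One-skeleton lattices}
Let $Q$ be a convex polytope and let $c$ be a cost vector orthogonal to none of its edges. Directing every edge toward its endpoint of larger cost gives an acyclic graph $G_c(Q)$. The directed paths of $G_c(Q)$ are the possible runs of the simplex method.

\begin{defin}
The polytope $Q$ has \emph{lattice skeleton} (with respect to $c$) if $G_c(Q)$ is the Hasse diagram of a lattice. It is \emph{directionally simple} \cite{Gaetz} if, for each vertex $v$ and each set $E$ of edges directed out of $v$, some face of $Q$ contains $v$ and has $E$ as its set of edges at $v$.
\end{defin}

Simple polytopes are directionally simple. The permutohedron and the associahedron have lattice skeleton, the lattices being weak order and the Tamari lattice. Gaetz \cite{Gaetz} showed that each Bruhat interval polytope $Q_w$, for $w\in S_n$, has lattice skeleton and is directionally simple, though it need not be simple. That paper draws attention to two open conjectures, one due to Hersh and one to Fraser. We prove both.

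\subsection{The non-revisiting path property}
A path in the 1-skeleton of $Q$ is \emph{non-revisiting} if, for every face $F$, the vertices of the path lying in $F$ are consecutive on the path. Santos' counterexample to the Hirsch conjecture \cite{Santos} shows that two vertices of a polytope need not be joined by any such path. Hersh \cite[Conj.~1]{Hersh} conjectured that in a simple polytope with lattice skeleton \emph{every} directed path is non-revisiting. Gaetz \cite[\S1.2.4]{Gaetz} asked whether this conjecture, and the results surrounding it, extend to directionally simple polytopes.

\begin{introthm}[Conj.~1 of Hersh \cite{Hersh}; proven as Corollaries~\ref{cor:interval} and~\ref{cor:paths}]
\label{thm:A}
Let $Q$ be a directionally simple polytope with lattice skeleton. Then the vertex set of every face of $Q$ is an interval of the lattice, and every directed path is non-revisiting. Moreover, any two vertices of $Q$ are joined by a non-revisiting path.
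\end{introthm}

\subsubsection{Earlier work}
Hersh \cite{Hersh} proved her conjecture for 3-polytopes, for certain spindles, and for faces containing the source or the sink. For simple polytopes she also showed that the join of a set of upper covers of a vertex is the sink of the face they span, and that open intervals are homotopy equivalent to balls or spheres. Gaetz and Hersh \cite{GH} developed the topological side of this theory for directionally simple polytopes, with $Q_w$ as the main example. Barnard and McConville \cite{BM} studied these questions for graph associahedra.

The proof of Theorem~\ref{thm:A} uses none of these results. It is a single induction from the top of the lattice, which establishes the join formula for 2-faces and the non-revisiting property for all faces at the same time. Hersh's two theorems then follow for all directionally simple polytopes with lattice skeleton (Section~\ref{sec:joins}).

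\subsubsection{Diameters}
Theorem~\ref{thm:A} is false without directional simplicity, already in dimension three (Example~\ref{ex:seventeen}). However, its main numerical consequence needs no such hypothesis.

\begin{introthm}[Proven as Theorem~\ref{thm:hirsch}]
\label{thm:B}
Let $Q$ be any $d$-dimensional polytope with $n$ facets that has lattice skeleton. Then every directed path in $G_c(Q)$ has at most $n-d$ edges, and the 1-skeleton of $Q$ has diameter at most $n-d$.
\end{introthm}

For simple polytopes, the bound on directed paths is due to Preu\ss{} \cite[Appendix~A]{Hersh}.

In \cite{Gaetz} the non-revisiting property is phrased in terms of \emph{shortest} paths in the undirected skeleton. Hersh's conjecture concerns directed paths, and the distinction matters. Example~\ref{ex:stello} combines known facts to show that the statement for shortest paths fails even for simple polytopes.

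\subsection{The bridge order}
Williams \cite{Williams} identified certain BCFW-bridge decompositions of plabic graphs with maximal chains in the 1-skeleton poset of a Bruhat interval polytope. While studying cyclic symmetry loci in Grassmannians, Fraser \cite{Fraser} introduced a larger family of posets. These are the \emph{bridge orders} on the sets $B_n(k,\ell)$ of $\ell$-periodic, $n$-bounded affine permutations, and their order ideals need not be skeleta of polytopes. Fraser conjectured lattice properties for them when $\ell$ divides $n$ \cite[Rmk.~3.7]{Fraser}. The case of Williams' posets was settled in \cite{Gaetz}, where the general case was left open.

\begin{introthm}[Proven as Theorem~\ref{thm:fraser}]
\label{thm:C}
If $\ell$ divides $n$, then the bridge order on $B_n(k,\ell)$ is a meet-semilattice. In particular, all of its intervals are lattices, and so is the poset obtained by adjoining a maximum.
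\end{introthm}

The proof adapts Gaetz's idea of comparing elements by means of a ``top'' inversion set. Here this set is usually infinite, and it does not come from an affine permutation.

\subsection{Semilattice quotients of weak order}
Gaetz obtained his lattices as join-semilattice quotients of weak order, and proposed studying such quotients in general \cite[\S1.2.2]{Gaetz}. We determine which polytopes give rise to them. This provides many polytopes to which Theorem~\ref{thm:A} applies.

\begin{introthm}[Proven as Theorem~\ref{thm:quotients} and Corollary~\ref{cor:sums}]
\label{thm:D}
Let $W$ be a finite Coxeter group and $Q$ a $W$-generalized permutohedron. The normal fan of $Q$ induces a join-congruence on weak order if and only if it does so on every rank-two coset. In that case $Q$ is directionally simple and has lattice skeleton. All Minkowski sums of lower Bruhat interval polytopes of $W$ have this property.
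\end{introthm}

The criterion is a one-sided version of Reading's description of lattice congruences by polygons \cite{Reading}. We do not know whether the lattice property persists for Bruhat interval polytopes of infinite Coxeter groups.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:faces} proves Theorem~\ref{thm:A} and derives its consequences for joins and poset topology. Section~\ref{sec:general} proves Theorem~\ref{thm:B} and gives the two counterexamples. Theorems~\ref{thm:D} and~\ref{thm:C} are proven in Sections~\ref{sec:quotients} and~\ref{sec:bridge}, and these two sections can be read independently of each other.

\section{Background on polytopes and lattices}
\label{sec:background}

See \cite{Ziegler} for polytopes and \cite{BB} for Coxeter groups. We write $u\to v$ for an edge of $G_c(Q)$, and $u\le v$ if there is a directed path from $u$ to $v$. We identify a face with its vertex set when no confusion can result. The following facts are standard.

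\begin{prop}
\label{prop:basic}
Let $F$ be a face of a $d$-dimensional polytope $Q$.
\begin{itemize}
\item[\normalfont(i)] The restriction of $G_c(Q)$ to $F$ has a unique source $\min F$ and a unique sink $\max F$. Each vertex of $F$ lies on a directed path in $F$ from $\min F$ to $\max F$.
\item[\normalfont(ii)] The boundary of a 2-face $K$ consists of two directed paths from $\min K$ to $\max K$, its \emph{sides}, which meet only at their endpoints.
\item[\normalfont(iii)] An edge of $Q$ with both endpoints in $F$ is an edge of $F$. If $F$ contains two edges of a 2-face $K$, then $K\subseteq F$.
\item[\normalfont(iv)] If $G$ is a proper face of $F$, then each edge of $G$ lies in a 2-face of $F$ that is not contained in $G$.
\item[\normalfont(v)] Each vertex $u$ lies on at least $d$ facets. For any other vertex $v$, one of these facets does not contain $v$.
\end{itemize}
\end{prop}

Suppose $Q$ is directionally simple and $E$ is a set of edges directed out of $v$. The face whose edges at $v$ are those of $E$ is said to be \emph{spanned} by $E$. It is the smallest face containing $v$ and $E$, its dimension is $|E|$, and its source is $v$.

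An element of a finite lattice is \emph{meet-irreducible} if it has exactly one upper cover. Every element is the meet of the meet-irreducible elements above it. For $u<v$ we write $\Delta(u,v)$ for the order complex of the open interval $(u,v)$.

\begin{prop}[Crosscut theorem; see \cite{Bjorner}]
\label{prop:crosscut}
Let $u<v$ in a finite lattice. Then $\Delta(u,v)$ is homotopy equivalent to the simplicial complex of those sets of atoms of $[u,v]$ whose join is not $v$.
\end{prop}

\section{Faces are intervals}
\label{sec:faces}

Throughout this section, $Q$ is directionally simple and has lattice skeleton.

\subsection{Proof of Hersh's conjecture}

\begin{theorem}
\label{thm:key}
Let $F$ be a face of $Q$ and $z$ a vertex of $F$. If $z\to y$ and $y\le\max F$, then $y\in F$.
\end{theorem}

\begin{proof}
We use downward induction on $z$, treating all faces at once. Applying the inductive hypothesis one edge at a time gives the following statement.
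\begin{itemize}
\item[($*$)] If $K$ is any face and $x\in K$ satisfies $x>z$, then every directed path from $x$ to a vertex $x'\le\max K$ lies in $K$.
\end{itemize}
Suppose that $y\notin F$. Since $z<y\le\max F$, the vertex $z$ is not the sink of $F$. Hence there is an edge $z\to x$ in $F$, and $x\ne y$. Let $K$ be the 2-face spanned by $z\to x$ and $z\to y$, so that $\min K=z$.

We first show that $x\vee y=\max K$. Certainly $x\vee y\le\max K$. By ($*$), a directed path from $x$ to $x\vee y$ stays in $K$, so $x\vee y$ lies on the side of $K$ through $x$. For the same reason it lies on the side through $y$. It is not $z$, so it is $\max K$.

Both $x$ and $y$ are at most $\max F$. Therefore
\[
\max K=x\vee y\le\max F .
\]
If $x$ were $\max K$, we would have $z<y<x$. This is impossible, because $z\to x$ is a cover relation. So $K$ contains an edge $x\to x'$. Now $x\in F$ and $x'\le\max K\le\max F$, so ($*$), applied to the face $F$, gives $x'\in F$.

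Thus $F$ contains the two edges $z\to x$ and $x\to x'$ of $K$. By Proposition~\ref{prop:basic}(iii) we have $K\subseteq F$, and so $y\in F$. This is a contradiction.
\end{proof}

\begin{cor}
\label{cor:interval}
The vertex set of each face $F$ is the interval $[\min F,\max F]$. Consequently every directed path is non-revisiting.
\end{cor}

\begin{proof}
The vertices of $F$ lie in this interval by Proposition~\ref{prop:basic}(i). Conversely, each element of the interval is reached from $\min F$ by a directed path whose vertices are all at most $\max F$. Such a path stays in $F$ by Theorem~\ref{thm:key}. Finally, if a directed path has both endpoints in $F$, then all of its vertices lie in $[\min F,\max F]$.
\end{proof}

\begin{cor}
\label{cor:paths}
Let $u$ and $v$ be vertices. Follow any directed path from $u$ to $u\vee v$, and then traverse backwards any directed path from $v$ to $u\vee v$. The resulting path from $u$ to $v$ is non-revisiting.
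\end{cor}

\begin{proof}
By Corollary~\ref{cor:interval}, a face $F$ meets each half of the path in consecutive vertices. Suppose $F$ contains a vertex $x$ of the first half and a vertex $y$ of the second half. Intervals are closed under joins, so $F$ contains $x\vee y$, which equals $u\vee v$. The two portions of the path in $F$ therefore meet at $u\vee v$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
The argument uses directional simplicity only for pairs of edges. It uses the cost vector only through acyclicity and Proposition~\ref{prop:basic}(i)--(ii). It therefore applies to any acyclic orientation with a unique source and a unique sink on each face, such as the orientations coming from shellings considered in \cite{Hersh}.
\end{remark}

\subsection{Joins and poset topology}
\label{sec:joins}

The next two results were proven for simple polytopes in \cite[Thms.~1.1 and~1.2]{Hersh}. See \cite{GH} for $Q_w$ and for earlier results in the directionally simple setting.

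\begin{prop}
\label{prop:join}
For every face $F$ of positive dimension, $\max F$ is the join of the upper covers of $\min F$ in $F$.
\end{prop}

\begin{proof}
Let $j$ be this join, so that $j\le\max F$. If $F$ is a 2-face, then Corollary~\ref{cor:interval} puts $j$ on both sides of $F$, and so $j=\max F$.

In general it suffices to show that $y\le j$ whenever $z\to y$ is an edge of $F$ with $z\le j$. Take a counterexample with $z$ minimal. Then $z\ne\min F$. The edges of $F$ directed out of $z$ span a face $G\subseteq F$, and $G\neq F$ because $\min G=z$. By Proposition~\ref{prop:basic}(iv), the edge $z\to y$ lies in a 2-face $K\subseteq F$ with $K\not\subseteq G$.

The other edge of $K$ at $z$ is not an edge of $G$, so it is directed into $z$. Hence $\min K<z\le j$. By the minimality of $z$, both upper covers of $\min K$ in $K$ are at most $j$. Their join is $\max K$, so $y\le\max K\le j$, a contradiction.
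\end{proof}

\begin{cor}
Let $u<v$. If $[u,v]$ is the vertex set of a face $F$, then $\Delta(u,v)$ is homotopy equivalent to a sphere of dimension $\dim F-2$. Otherwise $\Delta(u,v)$ is contractible.
\end{cor}

\begin{proof}
Let $F$ be the face spanned by the edges from $u$ to the atoms of $[u,v]$. By Proposition~\ref{prop:join}, the join of all these atoms is $\max F$.

If $\max F<v$, then the complex in Proposition~\ref{prop:crosscut} is a simplex. In this case $[u,v]$ is not a face, since such a face would have the same edges at $u$ as $F$ does.

If $\max F=v$, then $F=[u,v]$. A proper subset of the atoms spans a proper face of $F$ with source $u$, and the sink of that face is not $v$ by Corollary~\ref{cor:interval}. So the complex is the boundary of a simplex with $\dim F$ vertices.
\end{proof}

Theorem~\ref{thm:A} also restricts the combinatorial type of $Q$.

\begin{cor}
Any family of pairwise intersecting faces of $Q$ has a common vertex. In particular, a simple polytope with lattice skeleton is dual to a flag sphere.
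\end{cor}

\begin{proof}
If the faces $F_i$ intersect pairwise, then $\min F_i\le\max F_j$ for all $i,j$. So $\bigvee_i\min F_i$ lies in $[\min F_j,\max F_j]=F_j$ for every $j$.
\end{proof}

\section{General polytopes}
\label{sec:general}

\subsection{The Hirsch bound}

\begin{theorem}
\label{thm:hirsch}
Let $Q$ be a $d$-dimensional polytope with $n$ facets that has lattice skeleton. Then every directed path has at most $n-d$ edges, and any two vertices are joined by a path with at most $n-d$ edges.
\end{theorem}

\begin{proof}
Let $M$ be the set of meet-irreducible elements, that is, the vertices with exactly one outgoing edge. For each $m\in M$, choose a facet $H_m$ that contains $m$ but not the upper cover of $m$. Then $m=\max H_m$. The facets $H_m$ are therefore distinct, and none of them contains $\max Q$. At least $d$ facets contain $\max Q$, so $|M|\le n-d$.

Put $M(z)=\{m\in M\mid m\ge z\}$. This set determines $z$, so it shrinks strictly along each directed edge. A directed path from $u$ to $z$ thus has at most $|M(u)\setminus M(z)|$ edges. This proves the first claim.

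For the second, take $z=u\vee v$. Then $M(z)=M(u)\cap M(v)$, so $M(u)\setminus M(z)$ and $M(v)\setminus M(z)$ are disjoint. Directed paths from $u$ and from $v$ to $z$ therefore have at most $|M|$ edges in total.
\end{proof}

\subsection{Two counterexamples}

We use the following realizability criterion.

\begin{theorem}[Mihalisin--Klee \cite{MK}]
\label{thm:MK}
Orient the graph of a 3-polytope acyclically, with a unique source and a unique sink on the whole graph and on each face. Suppose there are three internally disjoint directed paths from the source to the sink. Then the oriented graph is isomorphic to $G_c(Q)$ for some 3-polytope $Q$ and some $c$.
\end{theorem}

\begin{ex}
\label{ex:seventeen}
Let $L_0$ be the seven-element lattice whose maximal chains are
\[
0\lessdot a\lessdot p\lessdot 1,\qquad
0\lessdot a\lessdot q\lessdot r\lessdot 1,\qquad
0\lessdot b\lessdot r\lessdot 1 .
\]
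The ideal $A=[0,r]$ and the filter $B=[a,1]$ are pentagons. Adjoin a copy $A^-=\{z^-\mid z\in A\}$ of $A$, with covers $z^-\lessdot z$. Then adjoin a copy $B^+=\{z^+\mid z\in B\}$ of $B$, with covers $z\lessdot z^+$. Each step identifies a filter of one lattice with an ideal of another. So the resulting 17-element poset $L$ is a lattice, by the Hall--Dilworth gluing construction \cite{Gratzer}.

The Hasse diagram of $L$ is the graph of a cell decomposition of the 2-sphere. Its thirteen cells are:
\begin{itemize}
\item the two pentagons $A^-$ and $B^+$;
\item five quadrilaterals joining $A^-$ to $A$, and five joining $B$ to $B^+$;
\item the hexagon $H$ with vertices $0,a,p,1,r,b$.
\end{itemize}
Any two cells that meet do so in a single vertex or a single edge. By Steinitz' theorem, this is the graph of a 3-polytope. Each cell has a unique source and a unique sink, and the directed paths
\[
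(0^-,0,a,a^+,p^+,1^+),\qquad (0^-,b^-,b,r,1,1^+),
\]
\[
(0^-,a^-,q^-,q,q^+,r^+,1^+)
\]
are internally disjoint. By Theorem~\ref{thm:MK}, $L$ is the skeleton of a 3-polytope. The directed path $a\to q\to r$ leaves the facet $H$ and returns to it.
\end{ex}

\begin{ex}
\label{ex:stello}
Let $Q$ be the graph associahedron of the star with leaves $1,\dots,6$ and center $7$. It is simple, and it has lattice skeleton by the theorem of Barnard and McConville on right-filled graphs \cite{BM}.

The vertices of $Q$ are the sequences of distinct leaves, of any length. An edge either swaps two adjacent entries, or appends or deletes a final entry. The sequences of length six form a facet, which is a permutohedron. Within this facet, $123456$ and $654321$ are at distance $15$. Through the empty sequence they are joined by a path of length $12$. So every shortest path between them leaves the facet and returns. This behavior of the star was observed by Manneville and Pilaud \cite{MP}.
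\end{ex}

\section{Semilattice quotients of weak order}
\label{sec:quotients}

Let $W$ be a finite Coxeter group, acting on a Euclidean space with simple roots $\alpha_s$ and open fundamental chamber $C$. In this section, joins and order relations in $W$ refer to right weak order, except where Bruhat order $\preceq$ is written. If $s\ne t$ are right ascents of $y$, then the coset $yW_{st}$ is the interval from $y$ to $ys\vee yt=yw_{st}$. Here $w_{st}$ is the longest element of $W_{st}=\langle s,t\rangle$.

A polytope $Q$ is a \emph{$W$-generalized permutohedron} if each chamber $yC$ lies in the normal cone of a single vertex $\pi(y)$. Write $y\equiv y'$ if $\pi(y)=\pi(y')$. This relation is a \emph{join-congruence} if $y\equiv y'$ implies $y\vee z\equiv y'\vee z$ for all $z$.

Fix $c\in-C$. For a cover $y\lessdot ys$, either $y\equiv ys$, or else $\pi(y)\to\pi(ys)$ is an edge of $G_c(Q)$ parallel to $y\alpha_s$. Every edge arises in this way. It follows that the classes are order-convex. Since normal cones are convex, each class is also connected by cover relations.

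\subsection{The rank-two criterion}

\begin{lemma}
\label{lem:half}
Let $s\ne t$ be ascents of $y$, and suppose $yt\equiv yw_{st}$. Then the elements of $yW_{st}$ that are not above $yt$ are all equivalent to $y$.
\end{lemma}

\begin{proof}
Let $p$ be a generic point of the codimension-two cone shared by the closed chambers of $yW_{st}$. Near $p$, the chambers of $[yt,yw_{st}]$ fill a half-space, and they all lie in one normal cone. So $p$ is in the interior of that cone, or in the relative interior of one of its facets. In either case the opposite half-space also lies, near $p$, in a single normal cone.
\end{proof}

\begin{theorem}
\label{thm:quotients}
The following are equivalent for a $W$-generalized permutohedron $Q$.
\begin{itemize}
\item[\normalfont(i)] The relation $\equiv$ is a join-congruence.
\item[\normalfont(ii)] Whenever $s\ne t$ are ascents of $y$ and $y\equiv ys$, we have $yt\equiv yw_{st}$.
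\end{itemize}
If they hold, then $Q$ is directionally simple and has lattice skeleton.
\end{theorem}

\begin{proof}
Taking the join with $yt$ shows that (i) implies (ii).

Assume (ii). Because classes are connected by covers, it suffices to prove $y\vee z\equiv ys\vee z$ when $y\lessdot ys$ and $y\equiv ys$. We use downward induction on $y$, and we may assume $z\ge y$. The claim is clear if $z=y$ or $z\ge ys$. Otherwise there is a cover $y\lessdot yt\le z$ with $t\ne s$. By (ii), a saturated chain from $yt$ to $yw_{st}$ lies in a single class. Applying the inductive hypothesis along this chain gives
\[
z=yt\vee z\equiv yw_{st}\vee z=ys\vee z .
\]
This proves (i).

Now suppose both conditions hold. Each class is closed under joins, so the class of $y$ has a maximum $\tau(y)$. If $y\le z$, then $\tau(y)\vee z\equiv z$, and so $\tau(y)\le\tau(z)$. Thus $\tau$ is a closure operator, and its image is a lattice. The map $\pi$ identifies this lattice with the transitive closure of $G_c(Q)$.

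Let $u$ be a vertex and let $y$ be the maximum of its class. We claim that the edges out of $u$ are exactly the edges $u\to\pi(ys)$ for the ascents $s$ of $y$. Given an edge $u\to v$, realize it by a cover $x\lessdot xs$ with $x$ maximal. If $x\ne y$, then $x\equiv xt$ for some ascent $t\neq s$ of $x$. By (ii), $xs\equiv xw_{st}$. By Lemma~\ref{lem:half}, $x\equiv xsw_{st}$. Then the cover $xsw_{st}\lessdot xw_{st}$ realizes the same edge, and $xsw_{st}>x$. This contradicts maximality and proves the claim.

Each edge $u\to\pi(ys)$ is a cover relation. Otherwise $\pi(yt)<\pi(ys)$ for some other ascent $t$ of $y$. Then $yt\le\tau(ys)$, so $ys\equiv ys\vee yt=yw_{st}$. Lemma~\ref{lem:half} now gives $y\equiv yt$, contradicting the maximality of $y$. Hence $Q$ has lattice skeleton.

Finally, let $E$ be a set of ascents of $y$. The set $\pi(yW_E)$ is the vertex set of a face, and the source of this face is $u$. The face is parallel to the span of the roots $y\alpha_s$ for $s\in E$. All the roots $y\alpha_s$ are linearly independent, so the edges of this face at $u$ are exactly those indexed by $E$. Hence $Q$ is directionally simple.
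\end{proof}

\subsection{Sums of Bruhat interval polytopes}
For $\lambda\in C$ and $w\in W$, put $Q_w=\conv\{u\lambda\mid u\preceq w\}$. For $W=S_n$ and a single summand, the following is due to Gaetz \cite{Gaetz}.

\begin{cor}
\label{cor:sums}
Every Minkowski sum $Q_{w_1}+\dots+Q_{w_k}$ is a $W$-generalized permutohedron satisfying the conditions of Theorem~\ref{thm:quotients}. In particular, Theorem~\ref{thm:A} applies to it.
\end{cor}

\begin{proof}
The equivalence relation of a Minkowski sum is the intersection of the relations of its summands, and an intersection of join-congruences is a join-congruence. So it suffices to treat $Q_w$. We use induction on the length of $w$, the case $w=e$ being trivial.

Let $r$ be a left descent of $w$ and put $w'=rw$. By the lifting property, $Q_w$ is invariant under $r$, and every $u\preceq w$ with $ru\succ u$ satisfies $u\preceq w'$. For such $u$, the vector $u\lambda-ru\lambda$ is a positive multiple of $\alpha_r$. Hence $Q_w$ is a $W$-generalized permutohedron, with
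\[
\pi_w(y)=\begin{cases}\pi_{w'}(y)&\text{if } ry\succ y,\\ r\,\pi_{w'}(ry)&\text{if } ry\prec y.\end{cases}
\]
We check condition (ii). Let $s\ne t$ be ascents of $y$, with $\pi_w(y)=\pi_w(ys)$.

If $ry\notin yW_{st}$, then the same line of the formula applies on the whole coset, and $ry$ is the minimum of $ryW_{st}$. So (ii) follows by induction.

Otherwise $ry$ equals $ys$ or $yt$. If $ry=ys$, then $\pi_w(ys)=r\pi_w(y)\ne\pi_w(y)$ because $\lambda$ is regular, contrary to assumption. So $ry=yt$. Let $D$ be the set of elements of $yW_{st}$ that are not above $yt$. The first line of the formula applies on $D$, and the second on $rD=[yt,yw_{st}]$. By induction and Lemma~\ref{lem:half}, $\pi_{w'}$ is constant on $D$. Therefore $\pi_w$ is constant on $rD$, as required.
\end{proof}

\section{The bridge order}
\label{sec:bridge}

Fix positive integers $\ell$ and $n$ with $\ell$ dividing $n$, and an integer $0\le k\le n$. Let $B=B_n(k,\ell)$ be the finite set of bijections $f:\Z\to\Z$ such that
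\[
f(i+\ell)=f(i)+\ell,\qquad i\le f(i)\le i+n,\qquad \sum_{i=1}^{\ell}\bigl(f(i)-i\bigr)=k\ell .
\]
For $a\not\equiv b\pmod\ell$, let $t_{ab}$ exchange $a+j\ell$ and $b+j\ell$ for all $j\in\Z$.

\begin{defin}[\cite{Fraser}]
Let $a<b$, and suppose that $f$ and $g=ft_{ab}$ lie in $B$ and that $g$ covers $f$ in Bruhat order. This is a \emph{bridge cover} if $f(i)\in\{i,i+n\}$ for all $a<i<b$. The \emph{bridge order} $\le_b$ is the partial order generated by bridge covers.
\end{defin}

\subsection{Free values and bridges}
Write $p_f(x)=f^{-1}(x)$ for the position of the value $x$, so that $x-n\le p_f(x)\le x$. Call $x$ \emph{low} in $f$ if $p_f(x)=x$, \emph{high} if $p_f(x)=x-n$, and \emph{free} otherwise. These properties depend only on $x$ modulo $\ell$. Since $\ell$ divides $n$, the map $f$ permutes the low integers, the high integers, and the free integers among themselves.

List the free values in order of position. A \emph{bridge} of $f$ is a pair $(x,y)$ of free values such that $x<y$, $x\not\equiv y\pmod\ell$, and $y$ directly follows $x$ in this list. The condition $x\not\equiv y$ is automatic when there are at least two free residue classes. When there is at most one, there are no bridges.

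\begin{lemma}
\label{lem:covers}
The bridge covers of $f$ are obtained by choosing a bridge $(x,y)$ and exchanging the values $x+j\ell$ and $y+j\ell$ for all $j$.
\end{lemma}

\begin{proof}
If $g=ft_{ab}$ is a bridge cover, then $b\le f(a)<f(b)\le a+n$. So $a$ and $b$ are free, and $(f(a),f(b))$ is a bridge.

Conversely, let $(x,y)$ be a bridge in positions $a<b$. Then $x$ is a free integer greater than $a$, so $x\ge b$. Likewise $y-n$ is a free integer less than $b$, so $y\le a+n$. Thus $ft_{ab}\in B$. The values in positions strictly between $a$ and $b$ are less than $b$ or greater than $a+n$, so none of them lies between $x$ and $y$. As $b-a<\ell$, the length increases by exactly one.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $f\in B$ and $z\in\Z$. There are exactly $k$ values $y\ge z$ with $p_f(y)<z$, and exactly $n-k$ values $x\le z$ with $p_f(x)>z-n$.
\end{lemma}

\begin{proof}
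Let $m(z)$ be the first count. We have $f(z)>z$ if and only if $p_f(z)<z$, so $m(z+1)=m(z)$. Summing $m(z)$ over one period gives $\sum_{i=1}^\ell(f(i)-i)=k\ell$. Hence $m(z)=k$.

Among the $n$ positions in $(z-n,z]$, exactly $m(z+1)=k$ hold values greater than $z$. This gives the second count.
\end{proof}

\subsection{Top inversion sets}
Define
\[
r_f(x)=\begin{cases}+\infty&\text{if $x$ is low in $f$},\\ -\infty&\text{if $x$ is high in $f$},\\ p_f(x)&\text{if $x$ is free in $f$},\end{cases}
\]
and put
\begin{align*}
\Inv(f)&=\{(x,y)\mid x<y,\ p_f(x)>p_f(y)\},\\
\Top(f)&=\{(x,y)\mid x<y,\ r_f(x)\ge r_f(y)\}.
\end{align*}
The relation $\Top(f)$ is transitive, and it is invariant under translation by $\ell$. A pair $x<y$ lies in $\Top(f)$ exactly when $x$ is low, or $y$ is high, or both are free and $(x,y)\in\Inv(f)$.

If $(x,y)\in\Inv(f)$, then $x$ is not high and $y$ is not low, by the bounds on $p_f$. In particular $\Inv(f)\subseteq\Top(f)$.

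\begin{lemma}
\label{lem:freeze}
Suppose $\Inv(g)\subseteq\Top(h)$. Then values low in $g$ are low in $h$, values high in $g$ are high in $h$, and $\Top(g)\subseteq\Top(h)$.
\end{lemma}

\begin{proof}
Suppose $x$ is low in $g$ but not in $h$, so that $p_h(x)<x$. By Lemma~\ref{lem:count} there are $k$ values $y>x$ with $p_g(y)<x$. Each of them satisfies $(x,y)\in\Inv(g)\subseteq\Top(h)$. If $y$ is high in $h$, then $p_h(y)=y-n\le p_g(y)<x$. If not, then $p_h(y)<p_h(x)<x$. Counting $x$ itself, we obtain $k+1$ values that are at least $x$ and whose positions in $h$ are less than $x$. This contradicts Lemma~\ref{lem:count}.

Next suppose $y$ is high in $g$ but not in $h$, so that $p_h(y)>y-n$. There are $n-k$ values $x<y$ with $p_g(x)>y-n$, and each satisfies $(x,y)\in\Inv(g)\subseteq\Top(h)$. If $x$ is low in $h$, then $p_h(x)=x\ge p_g(x)>y-n$. If not, then $p_h(x)>p_h(y)>y-n$. Counting $y$ itself gives $n-k+1$ values, again contradicting Lemma~\ref{lem:count}.

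The last assertion follows from the first two and the description of $\Top(g)$ above.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $g$ be obtained from $f$ by the bridge $(x,y)$. Then for every $h\in B$,
\[
\Top(g)\subseteq\Top(h)\iff \Top(f)\subseteq\Top(h)\ \text{ and }\ (x,y)\in\Top(h).
\]
\end{lemma}

\begin{proof}
Values that are low or high in $f$ keep their positions in $g$. Consider an inversion, of $f$ or of $g$, that involves such a value. Its smaller entry is low or its larger entry is high, in both $f$ and $g$. So it lies in both $\Top(f)$ and $\Top(g)$.

Among the values free in $f$, the only pairs that change order are the translates of $(x,y)$, and these become inversions. Hence
\[
\Inv(f)\cup\{(x,y)\}\subseteq\Top(g),\qquad
\Inv(g)\subseteq\Top(f)\cup\{(x+j\ell,y+j\ell)\mid j\in\Z\}.
\]
Both implications now follow from Lemma~\ref{lem:freeze}.
\end{proof}

\begin{prop}
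\label{prop:order}
For $f,h\in B$, the following are equivalent:
\[
f\le_b h,\qquad \Top(f)\subseteq\Top(h),\qquad \Inv(f)\subseteq\Top(h).
\]
In particular, $i\mapsto i+k$ is the minimum of the bridge order.
\end{prop}

\begin{proof}
The second and third conditions are equivalent by Lemma~\ref{lem:freeze}. The first implies the second by Lemma~\ref{lem:step}.

Now assume $\Top(f)\subseteq\Top(h)$. If some bridge of $f$ lies in $\Top(h)$, then Lemma~\ref{lem:step} lets us replace $f$ by the corresponding cover. As $B$ is finite, it suffices to show that $f=h$ when no bridge of $f$ lies in $\Top(h)$.

By Lemma~\ref{lem:freeze}, the values that are not free in $f$ have the same positions in $f$ and in $h$. We also have
\begin{equation}
\label{eq:sum}
\sum_{x=1}^{\ell}p_f(x)=\sum_{x=1}^{\ell}p_h(x),
\end{equation}
because both sides are determined by $k$. So $f=h$ if $f$ has at most one free residue class.

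Otherwise, list the free values of $f$ in order of position as $(x_i)_{i\in\Z}$. If $x_i>x_{i+1}$, then $(x_{i+1},x_i)\in\Inv(f)\subseteq\Top(h)$. If $x_i<x_{i+1}$, then $(x_i,x_{i+1})$ is a bridge, so it is not in $\Top(h)$. In both cases $r_h(x_i)\le r_h(x_{i+1})$.

Suppose some $r_h(x_i)$ equals $+\infty$. By monotonicity and periodicity they all do. Then $p_h(x_i)>p_f(x_i)$ for all $i$, contradicting \eqref{eq:sum}. The value $-\infty$ is excluded in the same way.

So $f$ and $h$ have the same free values, in the same order, occupying the same set of positions. Thus $p_h(x_i)=p_f(x_{i+j})$ for some fixed $j$, and \eqref{eq:sum} forces $j=0$.
\end{proof}

\subsection{Proof of Fraser's conjecture}

\begin{theorem}
\label{thm:fraser}
The poset $(B,\le_b)$ is a meet-semilattice.
\end{theorem}

\begin{proof}
Let $g,h\in B$, and put $T=\Top(g)\cap\Top(h)$. This relation is transitive. By Proposition~\ref{prop:order}, the common lower bounds of $g$ and $h$ are the $f\in B$ with $\Top(f)\subseteq T$, and there is at least one. Let $m$ be a maximal common lower bound. We show that it is the greatest.

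If $m$ has at most one free residue class, then $m$ is maximal in $B$. So $m=g=h$ and we are done. Assume from now on that $m$ has at least two free classes. By maximality and Lemma~\ref{lem:step}, no bridge of $m$ lies in $T$.

Every common lower bound is reached from the minimum of $B$ by a chain of bridge covers among common lower bounds. So, by Lemma~\ref{lem:step} and induction, it suffices to prove the following claim.
\begin{itemize}
\item[($\dagger$)] If $f\le_b m$ and $(x,y)\in T$ is a bridge of $f$, then $(x,y)\in\Top(m)$.
\end{itemize}
Suppose instead that $r_m(x)<r_m(y)$. Let $Z$ be the set of values $z$ that are free in $m$ and satisfy $r_m(x)\le r_m(z)\le r_m(y)$. This is a nonempty block of consecutive entries in the list of free values of $m$.

No $z\in Z$ satisfies $x<z<y$. Indeed, such a $z$ is free in $f$ by Lemma~\ref{lem:freeze}. Since $x$ and $y$ are adjacent free values of $f$, in $f$ it either precedes $x$ or follows $y$. If it precedes $x$, then $(x,z)\in\Inv(f)\subseteq\Top(m)$, so $r_m(x)\ge r_m(z)$. This forces $r_m(x)=r_m(z)$, which is finite, and so $z=x$, a contradiction. If it follows $y$, the same argument gives $z=y$.

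If $x$ is free in $m$, then the block $Z$ begins with $x$. Otherwise $x$ is high in $m$, so $Z$ is unbounded to the left and its entries tend to $-\infty$ in that direction. Similarly, either $Z$ ends with $y$, or its entries tend to $+\infty$ to the right. Hence $Z$ contains a value $z\le x$ that is directly followed by a value $z'\ge y$. The pair $(z,z')$ is a bridge of $m$.

Since $r_m(z)\ge r_m(x)$, either $z=x$ or $(z,x)\in\Top(m)\subseteq T$. Since $r_m(y)\ge r_m(z')$, either $y=z'$ or $(y,z')\in T$. We also have $(x,y)\in T$, so transitivity gives $(z,z')\in T$. This is a bridge of $m$ lying in $T$, a contradiction. This proves ($\dagger$) and the theorem.
\end{proof}

A finite meet-semilattice with a maximum is a lattice, so the remaining assertions of Theorem~\ref{thm:C} follow.

\begin{thebibliography}{99}

\bibitem{BM}
E.~Barnard and T.~McConville.
Lattices from graph associahedra and subalgebras of the Malvenuto--Reutenauer algebra.
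\emph{Algebra Universalis}, 82, 2021.

\bibitem{Bjorner}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter Groups}.
Graduate Texts in Mathematics 231. Springer, 2005.

\bibitem{Fraser}
C.~Fraser.
Cyclic symmetry loci in Grassmannians.
arXiv:2010.05972.

\bibitem{Gaetz}
C.~Gaetz.
One-skeleton posets of Bruhat interval polytopes.
arXiv:2208.13826.

\bibitem{GH}
C.~Gaetz and P.~Hersh.
Poset topology, moves, and Bruhat interval polytope lattices.
\emph{Bull. Lond. Math. Soc.}, 58, 2026. arXiv:2410.08076.

\bibitem{Gratzer}
G.~Gr\"atzer.
\emph{Lattice Theory: Foundation}.
Birkh\"auser, 2011.

\bibitem{Hersh}
P.~Hersh.
Posets arising as 1-skeleta of simple polytopes, the nonrevisiting path conjecture, and poset topology.
With an appendix by D.~Preu\ss. arXiv:1802.04342.

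\bibitem{MP}
T.~Manneville and V.~Pilaud.
Graph properties of graph associahedra.
\emph{S\'em. Lothar. Combin.}, 73, 2015.

\bibitem{MK}
J.~Mihalisin and V.~Klee.
Convex and linear orientations of polytopal graphs.
\emph{Discrete Comput. Geom.}, 24:421--435, 2000.

\bibitem{Reading}
N.~Reading.
Lattice theory of the poset of regions.
In \emph{Lattice Theory: Special Topics and Applications, Vol.~2}. Birkh\"auser, 2016.

\bibitem{Santos}
F.~Santos.
A counterexample to the Hirsch conjecture.
\emph{Ann. of Math. (2)}, 176:383--412, 2012.

\bibitem{Williams}
L.~Williams.
A positive Grassmannian analogue of the permutohedron.
\emph{Proc. Amer. Math. Soc.}, 144:2419--2436, 2016.

\bibitem{Ziegler}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}
\end{document}
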